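# How many humps can an N-soliton of the Korteweg–de Vries equation have?

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the number of local maxima (humps) of an $N$-soliton solution of the KdV equation at every stage of the collision. There are at most $16N^2$ humps, whatever the wave numbers and phases. The number of humps that reach a fixed fraction of the maximal height is $O(N)$, and this order is optimal. On an interval $I$ with $|I|\int_I|u|\,dx<\pi^2/8$ there are at most $N$ humps, and this number is attained. The same method shows that an $N$-soliton is determined by its values at any $2N$ sufficiently close points.

## 1. Introduction

The Korteweg–de Vries (KdV) equation

$$u_t-6uu_x+u_{xxx}=0\tag{1}$$

was the first equation solved by the inverse spectral transform. Its $N$-soliton solutions are given by a determinant [1,2]. Long before and long after the collision, the profile $V=-u$ is a train of $N$ separate waves. During the collision humps merge and new ones are born, and the determinant does not reveal how many there are.

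For $N=2$ the matter was settled by Lax [3]. He found three types of collision, separated by the speed ratios $(3+\sqrt5)/2$ and $3$, and none has more than two humps. Khan, Chatterjee, Ali and Talukdar [4] reviewed the $N$-soliton formula and plotted the evolution of $6\,\mathrm{sech}^2x$ and $12\,\mathrm{sech}^2x$, where one hump splits into two and three.

For larger $N$, Dimakis and Müller-Hoissen [5] described collisions in the tropical limit, and Slunyaev and Tarasova [6] followed the smoothing of the profile numerically. Doyon [7] located the solitons of a dense gas and bounded the spatial extent of the field. For the cubic Schrödinger equation, Koch and Tataru [8] showed that an $N$-soliton consists of at most $N$ localized bumps, but a bump in their sense may contain many maxima. The only general bound on the number of maxima known to us is exponential: the numerator of $V_x$ is a sum of at most $4^N$ exponentials, so Descartes' rule applies.

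In this paper we replace it by polynomial bounds. A *hump* is a local maximum of $x\mapsto V(x,t)$, and its *height* is the value of $V$ there. Zeros are counted with multiplicity.

**Theorem 1.** *Let $V$ be an $N$-soliton with wave numbers $\kappa_1>\dots>\kappa_N>0$, taken at any time.*

*(a) $V$ has at most $16N^2$ humps.*

*(b) For every $h>0$, at most $CN\kappa_1/\sqrt h$ humps have height at least $h$, where $C$ is an absolute constant. In particular, at most $CN/\sqrt\theta$ humps have height at least $\theta\max V$, and there are at most $CN\kappa_1/\kappa_N$ humps in all.*

Well separated solitons with nearly equal wave numbers give $N$ humps of nearly equal height, so the order $N$ in (b) is optimal. On short intervals we obtain the exact number.

**Theorem 2.** *Let $V$ be an $N$-soliton and $I$ a compact interval.*

*(a) If $|I|\int_IV\,dx<\pi^2/8$, then $V_x$ has at most $2N-1$ zeros in $I$. Hence $V$ has at most $N$ humps there.*

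*(b) If $\tilde V\ne V$ is an $\tilde N$-soliton and $|I|\int_I(V+\tilde V)\,dx<\pi^2/4$, then $V-\tilde V$ has at most $N+\tilde N-1$ zeros in $I$.*

*(c) For every $N$, the bounds in (a), and the bound in (b) with $\tilde N=N$, are attained on arbitrarily short intervals.*

We expect that there are never more than $N$ humps on the whole line, but we do not prove this.

In section 2 we collect what is needed from the inverse spectral transform. In section 3 we associate a linear differential equation with the $N$-soliton, prove Theorem 2 and give two examples. Sections 4 and 5 prove the two parts of Theorem 1. Section 6 contains concluding remarks.

## 2. Inverse spectral transform and the Jost polynomial

Time enters the solution only through the norming constants $c_j(t)=c_j(0)e^{4\kappa_j^3t}>0$. We therefore fix $t$, allow arbitrary $c_j>0$, and write primes for $x$-derivatives. The $N$-soliton is

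$$V=2(\ln\det M)'',\qquad M_{ij}=\delta_{ij}+\frac{e_ie_j}{\kappa_i+\kappa_j},\qquad e_j=c_je^{-\kappa_jx}.\tag{2}$$

We use the following classical facts [1,2]. The function $V$ is real analytic, decays exponentially, and determines the $\kappa_j$ and $c_j$. The operator $-d^2/dx^2-V$ has exactly the eigenvalues $-\kappa_j^2$, with orthonormal eigenfunctions $\psi_j=(M^{-1}e)_j$, and

$$V=4\sum_j\kappa_j\psi_j^2 .\tag{3}$$

The equation $f''=(k^2-V)f$ has the solution $f=e^{-kx}P(k,x)$, where

$$P(k,x)=\Big(1-\sum_j\frac{e_j\psi_j}{k+\kappa_j}\Big)\prod_j(k+\kappa_j).$$

Thus $P$ is a monic real polynomial of degree $N$ in $k$, and

$$P''=2kP'-VP.\tag{4}$$

The bracket in $P$ equals $\det(M-ev^T)/\det M$ with $v_j=e_j/(k+\kappa_j)$. The entries of $M-ev^T$ are $\delta_{ij}+(M_{ij}-\delta_{ij})(k-\kappa_i)/(k+\kappa_j)$. Expanding in principal minors gives

$$P=\sum_{S\subset\{1,\dots,N\}}w_S(x)\prod_{j\in S}(k-\kappa_j)\prod_{j\notin S}(k+\kappa_j).\tag{5}$$

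Here $w_S$ is the principal minor of $(M_{ij}-\delta_{ij})$ on $S$, divided by $\det M$. By Cauchy's determinant formula the $w_S$ are positive, and their sum is $1$.

It follows that $P$ and $P'$ are bounded in $x$, and that $P\to\prod_j(k\pm\kappa_j)$ as $x\to\pm\infty$. The two limits have no common zero, so $f\not\equiv0$ for every $k$. By uniqueness for the differential equation, $P$ and $P'$ never vanish together.

The next statement is a special case of Marchenko's representation of reflectionless potentials [9,10]. We include its short proof.

**Lemma 1.** *The polynomial $P(\cdot,x)$ has $N$ simple real zeros $\zeta_j(x)\in[-\kappa_1,\kappa_1]$. With $\sigma_j=-\zeta_j'$ we have $\sigma_j>0$ and*

$$G:=\frac{P'}P=\sum_j\frac{\sigma_j}{k-\zeta_j},\qquad V=2\sum_j\sigma_j,\qquad \kappa_1^2\le\max V\le2\kappa_1^2 .\tag{6}$$

*Proof.* Let $\operatorname{Im}k>0$. Integrate the identity $(\operatorname{Im}f'\bar f)'=\operatorname{Im}(k^2)|f|^2$ over $(x,\infty)$ if $\operatorname{Re}k>0$, and over $(-\infty,x)$ if $\operatorname{Re}k<0$. In both cases $\operatorname{Im}f'\bar f<0$.

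So the real rational function $f'/f=G-k$ has negative imaginary part on a dense subset of the upper half-plane. Its poles are therefore real and simple, with positive residues. Every zero of $P$ is a pole, and the residue at $\zeta_j$ is $P'/\partial_kP=-\zeta_j'$. For real $k$ with $|k|>\kappa_1$ all terms in (5) have the same sign, so $|\zeta_j|\le\kappa_1$.

Equation (4) becomes

$$G'=2kG-G^2-V,\tag{7}$$

and letting $k\to\infty$ gives $V=2\sum\sigma_j$.

For $k>\kappa_1$ the solutions $f(\pm k,\cdot)$ are independent, since they decay at opposite ends and $-k^2$ is not an eigenvalue. Hence the difference of their logarithmic derivatives, which is $2k\big(\sum\sigma_j/(k^2-\zeta_j^2)-1\big)$, does not vanish. It is negative for large $k$, hence for all $k>\kappa_1$, and this gives $\sum\sigma_j\le\kappa_1^2$. Finally $\max V\ge\kappa_1^2$ because $-\kappa_1^2$ is an eigenvalue. ∎

## 3. Associating a linear differential equation with the N-soliton

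Let $P$ and $\tilde P$ belong to $V$ and $\tilde V$. Direct use of (4) gives two identities:

$$Z=PP''-P'^2\quad\Longrightarrow\quad Z'-2kZ=-V'P^2,\tag{8}$$

$$Z=P\tilde P'-P'\tilde P\quad\Longrightarrow\quad Z'-2kZ=(V-\tilde V)P\tilde P.\tag{9}$$

Both have the form

$$Z'-2kZ=y(x)\,Q(k,x),\qquad Q=\prod_{i=1}^n\big(k-\xi_i(x)\big),\tag{10}$$

where the $\xi_i$ are smooth and real, and $Z$ is a real polynomial in $k$ of degree at most $n-1$.

Write $Z=\sum Z_lk^l$ and $Q=\sum Q_lk^l$. Then (10) reads

$$y=-2Z_{n-1},\qquad 2Z_{l-1}=Z_l'-yQ_l\quad(1\le l\le n-1),\qquad Z_0'=yQ_0 .$$

The first $n$ relations give

$$Z_{n-1-l}=-2^{-l-1}y^{(l)}+\text{a linear combination of }y,\dots,y^{(l-1)}.\tag{11}$$

The last relation is then a linear differential equation of order $n$ for $y$, with smooth coefficients and constant leading coefficient. Conversely, each of its solutions gives a solution of (10). By (11), $y$ vanishes to order at least $m$ at $x$ exactly when $\deg Z(\cdot,x)\le n-1-m$.

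Levin's criterion [11] bounds the number of zeros when the characteristic roots are real and separated by constants. It does not apply to (8), whose roots are double and move. We prove a criterion that depends only on the total motion of the roots, with a constant independent of $n$.

**Lemma 2.** *Let $\Lambda=\sum_i\int_I|\xi_i'|\,dx$. If $|I|\Lambda<\pi^2/8$, then every solution $y\not\equiv0$ of (10) has at most $n-1$ zeros in $I$.*

*Proof. Step 1: reduction to a solution of one sign.* This step is classical [12–14]. Let $I=[a,a_1]$. Choose solutions $y_1,\dots,y_n$ such that $y_j$ vanishes at $a$ to order exactly $n-j$. Put $W_0=1$, and let $W_j$ be the Wronskian of $y_1,\dots,y_j$. No $W_j$ vanishes immediately to the right of $a$, and $W_n$ never vanishes.

Let $D_iy$ be the Wronskian of $y_1,\dots,y_i,y$, with $D_0y=y$. We have the standard identity

$$\Big(\frac{D_{i-1}y}{W_i}\Big)'=\frac{W_{i-1}\,D_iy}{W_i^2}.\tag{12}$$

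Suppose first that no $W_j$ vanishes on $(a,a_1]$. A solution with a zero of order exactly $n-j$ at $a$ lies in the span of $y_1,\dots,y_j$, and $D_{j-1}y$ is a nonzero multiple of $W_j$. By (12) and Rolle's theorem, $y$ has at most $j-1$ zeros in $(a,a_1]$. The lemma follows in this case.

Otherwise, let $b>a$ be the first point where some $W_j$ vanishes, and take the least such $j$. Then $1\le j\le n-1$. There is a solution $y=y_j+\sum_{i<j}\gamma_iy_i$ with a zero of order at least $j$ at $b$.

This solution has no zero in $(a,b)$. Indeed, if it had one, (12) and Rolle's theorem would produce zeros of $D_1y,\dots,D_{j-1}y=W_j$ in $(a,b)$. After a change of sign we thus have

$$y>0\ \text{ on }(a,b),\qquad \deg Z(\cdot,a)\le j-1,\qquad \deg Z(\cdot,b)\le n-1-j .\tag{13}$$

We show that this is impossible by following an argument along a horizontal line, as in Pólya's count of the zeros of exponential polynomials [15].

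*Step 2: many zeros.* Integration of (10) gives

$$\Psi(k):=\int_a^by\,Q\,e^{-2k(x-a)}\,dx=Z(k,b)\,e^{-2k(b-a)}-Z(k,a).\tag{14}$$

Since $|I|\Lambda<\pi^2/8$, we can choose $\eta>0$ with $2\eta|I|+\Lambda/\eta<\pi$. Put $k=s+i\eta$ with $s$ real. The integrand in (14) has the argument

$$\vartheta(s,x)=\sum_{l=1}^n\arg\big(k-\xi_l(x)\big)-2\eta(x-a),\qquad \arg(k-\xi_l)\in(0,\pi).$$

We have $|\partial_\xi\arg(k-\xi)|\le1/\eta$. So for fixed $s$, the oscillation of $\vartheta$ over $[a,b]$ is less than $\pi$. Consequently $\Psi(s+i\eta)\neq0$, and it has a continuous argument $\omega(s)$ between $\min_x\vartheta$ and $\max_x\vartheta$. This gives

$$\limsup_{s\to+\infty}\omega(s)\le0,\qquad \liminf_{s\to-\infty}\omega(s)\ge n\pi-2\eta|I|>(n-1)\pi .$$

Thus $\omega$ takes each of the values $\pi,2\pi,\dots,(n-1)\pi$. The function $\operatorname{Im}\Psi(s+i\eta)$ therefore has at least $n-1$ distinct real zeros. It is not identically zero, because $\omega$ is continuous and not constant.

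*Step 3: few zeros.* By (13) and (14),

$$\operatorname{Im}\Psi(s+i\eta)=p(s)e^{-2s(b-a)}-q(s)$$

with real polynomials $p$ and $q$. Here $\deg p\le n-1-j$. Since $Z(\cdot,a)$ has real coefficients, $\deg q\le j-2$, with $q=0$ if $j=1$.

If $p\neq0$, differentiating $j-1$ times removes $q$ and leaves a function with at most $n-1-j$ zeros. By Rolle's theorem, $\operatorname{Im}\Psi$ has at most $n-2$ real zeros. The same bound is clear if $p=0$. This contradicts Step 2. ∎

By Lemma 1, equation (8) has $n=2N$ and $\Lambda=\int_IV\,dx$. Equation (9) has $n=N+\tilde N$ and $\Lambda=\frac12\int_I(V+\tilde V)\,dx$. By analyticity, neither $V'$ nor $V-\tilde V$ vanishes identically on an interval. Between two humps there is a local minimum. Lemma 2 therefore proves Theorem 2(a) and (b).

We now give two applications. The second proves Theorem 2(c).

### A. Recovering an N-soliton from 2N values

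Suppose that two $N$-solitons have wave numbers at most $K$ and agree at $2N$ points of an interval of length less than $\pi/(4K)$. By (6), $|I|\int_I(V+\tilde V)\,dx\le4K^2|I|^2<\pi^2/4$. So the two solutions coincide.

This is a nonlinear counterpart of Prony's recovery of a sum of $N$ exponentials from $2N$ samples. Some restriction on the length is necessary, because the single solitons $2\,\mathrm{sech}^2x$ and $8\,\mathrm{sech}^22x$ meet twice.

### B. The flattest N-soliton

Take the well-known symmetric norming constants

$$c_j^2=2\kappa_j\prod_{i\ne j}\Big|\frac{\kappa_i+\kappa_j}{\kappa_i-\kappa_j}\Big| .$$

Cauchy's formula shows that $w_S(-x)=w_{S^c}(x)$. Hence $V$ is even and $P(-k,-x)=(-1)^NP(k,x)$. The wave numbers $(2,1)$ and $(3,2,1)$ give the two examples of [4]. We choose instead

$$\kappa_j=\cos\frac{j\pi}{2N+2},\qquad j=1,\dots,N.$$

The solution $f(\kappa_j,\cdot)$ is a multiple of $\psi_j$, which is even for odd $j$ and odd for even $j$. So at $x=0$ the polynomial $P$ vanishes at $\kappa_j$ for even $j$, and $kP-P'$ vanishes at $\kappa_j$ for odd $j$. These polynomials are monic, of degrees $N$ and $N+1$, and have the parities of their degrees. They are therefore Chebyshev polynomials:

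$$P(k,0)=2^{-N}U_N(k),\qquad kP(k,0)-P'(k,0)=2^{-N}T_{N+1}(k).$$

By (4), the polynomial $Z$ of (8) equals $(k^2-V)P^2-(kP-P')^2$. The identity $T_{N+1}^2-(k^2-1)U_N^2=1$ now gives

$$Z(k,0)=\big(1-V(0)\big)P(k,0)^2-4^{-N}.$$

Since $\deg Z<2N$, we must have $V(0)=1$ and $Z(k,0)=-4^{-N}$. By (11),

$$V(x)=1-\frac{x^{2N}}{(2N)!}+O(x^{2N+2}).\tag{15}$$

Next we split this degenerate maximum. The map from the $2N$ parameters $(\kappa_j,c_j)$ to $\big(V(0),\dots,V^{(2N-1)}(0)\big)$ is continuous, and it is injective by Theorem 2(b). By invariance of domain it is a homeomorphism onto an open set.

Let $r(x)$ be a polynomial of degree $2N-1$ with distinct real zeros and leading coefficient $-1/(2N-1)!$. For small $\epsilon>0$ there is then an $N$-soliton $V_\epsilon$ such that $V_\epsilon(0)=1$, and $V_\epsilon'$ agrees with $\epsilon^{2N-1}r(x/\epsilon)$ at $0$ through order $2N-2$. Its parameters tend to those of (15) as $\epsilon\to0$. Taylor's theorem gives

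$$\epsilon^{1-2N}V_\epsilon'(\epsilon x)\to r(x)\quad\text{in }C^1\text{ on compact sets.}$$

Thus $V_\epsilon$ has $2N-1$ nondegenerate critical points within distance $O(\epsilon)$ of the origin, and $N$ of them are humps. For small $\tau\neq0$, the $N$-solitons $V_\epsilon(x+\tau)$ and $V_\epsilon(x)$ meet at $2N-1$ nearby points. This proves Theorem 2(c).

## 4. The number of humps on the whole line

To pass from short intervals to the line we use the density

$$\rho=\sum_j\psi_j^2,\qquad\int_{\mathbb R}\rho\,dx=N .$$

Differentiating (3) twice gives

$$V''+2V^2=8\sum_j\kappa_j\big(\psi_j'^2+\kappa_j^2\psi_j^2\big).\tag{16}$$

Every hump lies in the set $\mathcal N=\{x:V''(x)\le0\}$. The right side of (16) is at least $2\kappa_N^2V$, so

$$V\ge\kappa_N^2\quad\text{on }\mathcal N .\tag{17}$$

In particular, $\mathcal N$ is compact.

**Lemma 3.** *Let $J$ be an interval with an endpoint $x_0\in\mathcal N$. Suppose that $V\le\mu^2$ on $J$ and $|J|\ge0.55/\mu$. Then*

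$$\int_J\rho\,dx>\frac{\sqrt{V(x_0)}}{16\mu}.$$

*Proof.* Put $\lambda=\sqrt{V(x_0)}\le\mu$. For those $j$ with $\psi_j(x_0)\ne0$, define

$$p_j=\frac{4\kappa_j\psi_j(x_0)^2}{\lambda^2},\qquad\alpha_j=\frac{\kappa_j}\lambda,\qquad\beta_j=\max\Big(1,\frac{|\psi_j'(x_0)|}{\lambda|\psi_j(x_0)|}\Big).$$

By (3), $\sum p_j=1$. By (16) and $V''(x_0)\le0$, we have $\sum p_j(\alpha_j^2+\beta_j^2)\le2$. Hence $\sum p_j\alpha_j\beta_j\le1$.

Let $s=\mu|x-x_0|$ and $\phi_j=\arctan(1/\beta_j)$, so that $\pi/(4\beta_j)\le\phi_j\le\pi/4$. Since $V-\kappa_j^2\le\mu^2$ on $J$, Sturm comparison and concavity give

$$\frac{\psi_j(x)}{\psi_j(x_0)}\ge\cos s-\beta_j\sin s\ge1-\frac s{\phi_j}\qquad(x\in J,\ s\le\phi_j).$$

The interval $J$ covers the range $0\le s\le0.7\phi_j$, because $0.7\pi/4<0.55$. Therefore

$$\int_J\psi_j^2\,dx\ge\frac{\psi_j(x_0)^2}\mu\cdot\frac{0.973\,\phi_j}3>\frac{\psi_j(x_0)^2}{4\mu\beta_j}=\frac\lambda{16\mu}\cdot\frac{p_j}{\alpha_j\beta_j}.$$

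Jensen's inequality gives $\sum p_j/(\alpha_j\beta_j)\ge1$, and the lemma follows. ∎

*Proof of Theorem 1(a).* Cut the line into $16N$ closed intervals, two of them unbounded, on each of which $\int\rho\,dx=1/16$. Take one of them that meets $\mathcal N$, and let $I$ be the convex hull of its intersection with $\mathcal N$. It suffices to show that $I$ contains at most $N$ humps. This is clear if $I$ is a point.

Otherwise let $\mu^2=\max_IV=V(x_*)$. The point $x_*$ lies in $\mathcal N$, since it is either an interior maximum or an endpoint of $I$.

If $|I|>1.1/\mu$, one of the two parts into which $x_*$ divides $I$ is longer than $0.55/\mu$. Lemma 3 would then give $\int_I\rho\,dx>1/16$, which is impossible. Hence

$$|I|\int_IV\,dx\le\mu^2|I|^2\le1.21<\frac{\pi^2}8 .$$

By Theorem 2(a), $I$ contains at most $N$ humps. The total is at most $16N^2$. ∎

## 5. A linear bound for the visible humps

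Example B shows that a short interval can contain $N$ humps. We now show that such crowding forces $V$ to be nearly constant on a long interval, and that this interval carries a proportionate part of $\int\rho\,dx$. The scaling symmetry of (2) allows us to assume $\kappa_1=1$.

**Lemma 4.** *For every $x_0\in\mathcal N$ there is $R>0$ such that $V'$ has at most $2500R$ zeros in $J=[x_0-R,x_0+R]$, and*

$$\int_J\rho\,dx\ge\frac{R\sqrt{V(x_0)}}{32}.$$

*Proof. Step 1: complex continuation.* Following [9,10], we use the moments $m_j=\sum_i\sigma_i\zeta_i^j$. By Lemma 1, $|m_j|\le1$ and $V=2m_0$. Equation (7) gives

$$m_j'=2m_{j+1}-\sum_{i+l=j-1}m_im_l .\tag{18}$$

Let $v=V(x_0)\le2$, and define $g_j$ by $k-\sqrt{k^2-v}=\sum_{j\ge0}g_jk^{-j-1}$. This sequence is a constant solution of (18). It consists of the moments of $\pi^{-1}\sqrt{v-\zeta^2}\,d\zeta$ on $[-\sqrt v,\sqrt v]$. Thus $g_0=v/2$, $g_1=0$ and $|g_j|\le2^{j/2}$.

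The difference $d=m-g$ satisfies

$$d_j'=2d_{j+1}-\sum_{i+l=j-1}(2g_i+d_i)\,d_l .\tag{19}$$

We regard (19) as an equation in the complex Banach space with norm $\|d\|=\sum4^{-j}|d_j|$. Its right side is a continuous polynomial map of this space. We have $\|g\|<1.6$, so

$$\|d'\|\le8\|d\|+\tfrac14\big(2\|g\|+\|d\|\big)\|d\|\le10.25\,\|d\|\qquad\text{when }\|d\|\le5 .$$

Put $\varepsilon=\|d(x_0)\|$. Then $\varepsilon<4/3+1.6<3$, and $\varepsilon>0$ because $V$ is not constant. Define

$$H=\ln(5/\varepsilon)>\tfrac12,\qquad R=H/22 .$$

By Cauchy's existence theorem and Gronwall's inequality along rays, $d$ continues holomorphically to a neighbourhood of the disc $|z-x_0|\le2R$. On this disc,

$$\|d(z)\|\le\varepsilon e^{11|z-x_0|}\le5 .\tag{20}$$

In particular $V'=4d_1$ is holomorphic there, with $|V'|\le80$.

*Step 2: a lower bound for $V'$.* Let $A=\max_{|z-x_0|\le R}|V'|$ and $n=\lceil H\rceil+1<5H$. Since $\sqrt2/4<1/e$,

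$$\sum_{j\ge n}4^{-j}|d_j(x_0)|\le2\sum_{j\ge n}(\sqrt2/4)^j\le1.1\,e^{-H}<\frac\varepsilon2 .$$

For $0\le j<n$, put

$$A_j=4^{-j}\max\{|d_j(z)|:|z-x_0|\le R(1-j/n)\}.$$

We have $A_0\le RA/2$, because $d_0(x_0)=0$ and $d_0'=V'/2$. Solve (19) for $d_{j+1}$, and bound $d_j'$ by Cauchy's estimate, using $n/R<110$. This gives

$$A_{j+1}\le\Big(\frac{110}8+\frac9{32}\Big)\max_{l\le j}A_l\le15\max_{l\le j}A_l .$$

Hence $\varepsilon/2\le\sum_{j<n}A_j\le15^nRA/2$. Since $\varepsilon=5e^{-H}$, $n<5H$ and $R\le e^H$, we obtain $A\ge e^{-16H}$.

*Step 3: the number of zeros.* Suppose that $V'$ has $\nu$ zeros in $|z-x_0|\le R$. Divide $V'$ by the corresponding Blaschke factors for the disc of radius $2R$. Each factor has modulus at most $4/5$ on the smaller disc, so $A\le80(4/5)^\nu$. Thus

$$\nu\le\frac{16H+\ln80}{\ln(5/4)}\le112H\le2500R .$$

*Step 4: the integral of $\rho$.* On $J$, (20) gives $\|d\|\le\delta:=5e^{-11R}$. Hence $|V-v|\le2\delta$ and $|V''|=4|d_1'|\le176\,\delta$ on $J$. There are two cases.

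Suppose that $\delta\le v^2/1000$. Then $V\ge0.99v$ and $V''\le V^2$ on $J$. By (3), Hölder's inequality and (16),

$$(V/4)^3\le\rho^2\sum_j\kappa_j^3\psi_j^2\le\rho^2\,\frac{V''+2V^2}8\le\frac38\,\rho^2V^2 .$$

So $\rho\ge\sqrt v/5$ throughout $J$, which is more than we need.

Suppose that $\delta>v^2/1000$. Then on $J$,

$$V\le v+2\delta\le37\sqrt\delta\le83\,e^{-11R/2}\le\frac4{R^2}.$$

Lemma 3, applied to $[x_0,x_0+R]$ with $\mu=2/R$, gives $\int_J\rho\,dx\ge R\sqrt v/32$. ∎

*Proof of Theorem 1(b).* The humps of height at least $h$ form a finite subset of $\mathcal N$. Attach to each of them the interval given by Lemma 4. Choose a minimal subfamily $J_i$, with radii $R_i$, that still covers these humps. By minimality no point belongs to more than two of the $J_i$. The number of these humps is therefore at most

$$2500\sum_iR_i\le\frac{2500\cdot32}{\sqrt h}\sum_i\int_{J_i}\rho\,dx\le\frac{1.6\times10^5\,N}{\sqrt h}.$$

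Undoing the scaling gives the bound $CN\kappa_1/\sqrt h$. The two special cases follow from $\max V\ge\kappa_1^2$ and from (17). ∎

## 6. Concluding remarks

The plots in [4] count the humps of two particular solutions at four instants, and Lax's analysis covers two solitons. The bounds obtained here hold for every $N$, all spectral data and all times. No constant has been optimized, apart from the counts in Theorem 2. Only the spatial profile was used, so the results hold equally for the $N$-solitons of every equation in the KdV hierarchy.

Let $h_N$ be the largest possible number of humps of an $N$-soliton. We have shown that $N\le h_N\le16N^2$, and the question whether $h_N=N$ remains open. Our results restrict any counterexample. No interval that is short in the sense of Theorem 2(a) contains more than $N$ humps. If $h_N/N$ is unbounded, then along solutions that realize this growth $\kappa_1/\kappa_N$ tends to infinity, and all but a vanishing fraction of the humps have heights negligible compared with $\max V$.
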